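\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Sym}{Sym}
\def\Mbar{\overline{\mathcal M}}
\def\symS{\mathbb S}\def\CC{\mathbb C}\def\ii{\mathrm i}
\def\fp{\mathfrak p}\def\fq{\mathfrak q}\def\fm{\mathfrak m}
\def\sfh{\mathsf h}\def\sfp{\mathsf p}\def\sfe{\mathsf e}\def\sfs{\mathsf s}
\def\sH{\mathsf H}\def\sK{\mathsf K}\def\sR{\mathsf R}\def\sT{\mathsf T}
\def\cT{\mathcal T}
\def\beq{\begin{equation}}\def\eeq{\end{equation}}

\title[Multiplicities in $H^*(\Mbar_{0,n})$]{Asymptotics and log-concavity of multiplicities in the cohomology of $\Mbar_{0,n}$}
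\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Kiem and Lee conjectured that the multiplicities of each irreducible $\symS_n$-representation $S^\lambda$ in $H^{2k}(\Mbar_{0,n})$ are log-concave in $k$. We disprove this for every sufficiently large $n$ and find the number of rows at which it breaks down. The whole sequence is log-concave for all but finitely many $\lambda$ with at most $40$ rows, while for each $\ell\ge41$ there are infinitely many counterexamples with $\ell$ rows. We also extend their asymptotic formula from the trivial representation to all irreducible representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symmetric group $\symS_n$ acts on the moduli space $\Mbar_{0,n}$ of stable rational curves with $n$ marked points, and on $\Mbar_{0,n+1}$ through the first $n$ points. For $\lambda\vdash n$, let $\fp_{\lambda,k}$ and $\fq_{\lambda,k}$ be the multiplicities of the irreducible representation $S^\lambda$ in $H^{2k}(\Mbar_{0,n})$ and $H^{2k}(\Mbar_{0,n+1})$. Choi, Kiem and Lee found a recursion for these numbers and were led by the cases $n\le25$ to the following.

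\begin{conjecture}[{\cite[Conjecture 1.6]{CKL2}}]\label{conj}
For every $\lambda$, both $(\fp_{\lambda,k})_k$ and $(\fq_{\lambda,k})_k$ are log-concave.
\end{conjecture}

In this paper we disprove the conjecture, and we prove it, up to finitely many exceptions, for the largest possible range of lengths of $\lambda$. We write $\fm$ for either $\fp$ or $\fq$, and say that $\lambda$ \emph{fails at $k$} if $\fm_{\lambda,k}^2<\fm_{\lambda,k-1}\fm_{\lambda,k+1}$.

\subsection{Earlier results}
Log-concavity of the Betti numbers of $\Mbar_{0,n}$ was proved for large $n$ in each fixed degree by Aluffi, Chen and Marcolli \cite{ACM}, and near the middle degree by Choi and Kiem \cite{CK1}. B\'erczi and Kiem \cite{BK} then showed that the Poincar\'e polynomial is real-rooted.

For multiplicities, the closest result is \cite[Theorem 1.9]{CKL2}: for fixed $k$,
\beq\label{eq:old}
\fp_{(n),k}\sim\frac{(k+1)^{k-2}}{(k!)^2}n^k,\qquad \fq_{(n),k}\sim\frac{(k+1)^{k-1}}{(k!)^2}n^k .
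\eeq
It is used there to show that $\lambda=(n)$ does not fail at a fixed $k$ when $n$ is large. These results were extended in \cite{CKL3} to certain weighted sums of multiplicities. The case $\lambda=(n)$ in all degrees is still stated as a conjecture in \cite[\S3]{CK2}. For $\lambda=(n-|\mu|,\mu)$ with $\mu$ fixed, \cite[Theorem 6.12]{CKL2} gives the bound $O(n^{k+|\mu|})$. The multiplicities vanish when $\lambda$ has more than $k+1$ rows \cite{FP}; see \cite{BM} for the sharpness of this.

\subsection{Asymptotic formula}
Let $V^N_\lambda$ be the irreducible $\mathrm{GL}_N$-module of highest weight $\lambda$. The group $\symS_N$ acts on it by permutation matrices.

\begin{theorem}[Theorem \ref{thm:asymp}]\label{thm:A}
Fix $k\ge0$. Uniformly for $\lambda\vdash n$ with at most $k+1$ rows,
\begin{align*}
\fp_{\lambda,k}&=\sum_\Gamma\dim\,(V_\lambda^{k+1})^{\Aut\Gamma}+O\big(n^{-1}\dim V^{k+1}_\lambda\big)\\
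&=\frac{(k+1)^{k-2}}{k!}\dim V_\lambda^{k+1}\Big(1+O\Big(\frac1{1+\lambda_1-\lambda_{k+1}}\Big)\Big),
\end{align*}
where $\Gamma$ runs over the unlabeled trees with $k+1$ vertices. The first error term is zero if $\lambda_{k+1}\ge3$. The same holds for $\fq_{\lambda,k}$, with rooted trees and the constant $(k+1)^{k-1}/k!$.
\end{theorem}

For $\lambda=(n-|\mu|,\mu)$ with $\mu$ fixed we have $\dim V^{k+1}_\lambda\sim\dim V^k_\mu\cdot n^k/k!$. So the true order of growth is $n^k$, and $\mu=\emptyset$ gives \eqref{eq:old}.

\subsection{Log-concavity}
Our main result is the following.

\begin{theorem}[Theorem \ref{thm:fixed} and \S\ref{ss:proof}]\label{thm:B}
Let $\ell_0=41$ for $\fm=\fp$ and $\ell_0=45$ for $\fm=\fq$.
\begin{enumerate}
\item For all but finitely many partitions $\lambda$ with fewer than $\ell_0$ rows, the whole sequence $(\fm_{\lambda,k})_k$ is log-concave.
\item For each $\ell\ge\ell_0$, the rectangle $(m^\ell)$ fails at $k=\ell$ for all large even $m$.
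\item For every sufficiently large $n$, there is a partition $\lambda\vdash n$ for which $(\fm_{\lambda,k})_k$ is not log-concave.
\end{enumerate}
\end{theorem}

The reason for (2) is simple. For even $m$, the $\symS_\ell$-module $V^\ell_{(m^\ell)}$ is trivial, so in degree $\ell-1$ each tree counts once. In degrees $\ell$ and $\ell+1$, a tree $\Gamma$ counts with asymptotic weight $1/|\Aut\Gamma|$. The first count has growth rate $2.955\ldots$ in $\ell$ by \cite{Ott}, and the second has growth rate $e$. The dimensions of the $\mathrm{GL}$-modules compensate only by a factor $\ell+1$.

We can also say where failures occur. Let $D$ be the dimension of the moduli space, that is, $n-3$ or $n-2$.

\begin{theorem}[\S\ref{ss:proof} and Theorem \ref{thm:runs}]\label{thm:C}\leavevmode
\begin{enumerate}
\item For every $\ell$ there is a constant $C$ such that, if $\lambda\vdash n\ge C$ has $\ell$ rows and fails at $k$, then $k\in\{\ell,D-\ell\}$ and $\lambda_1-\lambda_\ell\le C$.
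\item For every $J$, some partition fails at $J$ consecutive values of $k$.
\end{enumerate}
\end{theorem}

Our bounds on $n$ are not explicit. In particular, we do not decide whether the finite exceptional set in Theorem \ref{thm:B}(1) is empty. The only numerical input is the number of trees with at most $50$ vertices, which is used to identify $\ell_0$.

\subsection{The layout}
In \S\ref{s:prelim} we recall the recursion of \cite{CKL2}. In \S\ref{s:fixed} we treat fixed degrees, refining the stratification by trees in \cite[\S6]{CKL2}. In \S\ref{s:sing} we apply the singularity analysis of P\'olya and Otter (see \cite[Chapter VII]{FS}); singularity analysis was used for the Betti numbers in \cite{CK1}. In \S\ref{s:saddle} we extract multiplicities by Weyl's formula and the saddle point method, as Biane \cite{Bia} and Tate and Zelditch \cite{TZ} did for tensor powers. The estimates must be uniform in the relative sizes of $k$, the rows and their differences. In \S\ref{s:runs} we let the number of rows grow.

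\section{Preliminaries}\label{s:prelim}

We use the symmetric functions $\sfh_n,\sfe_n,\sfp_n,\sfs_\lambda$ and the plethysm $\circ$ of \cite{Mac}, with $\sfp_j\circ t=t^j$ and $\Exp(f)=\sum_{m\ge0}\sfh_m\circ f$. For symmetric functions, $f\le g$ means that $g-f$ is Schur-positive, and $|f|\le g$ means $-g\le f\le g$. Put
\[\sH=\sum_{m\ge0}\sfh_m=\prod_i(1-x_i)^{-1},\qquad \sK=1+\sfh_1+\sfh_2 .\]

\subsection{The recursion}
Let
\[P=\sK+\sum_{|\lambda|\ge3,\,k}\fp_{\lambda,k}\sfs_\lambda t^k,\qquad Q=1+\sfh_1+\sum_{|\lambda|\ge2,\,k}\fq_{\lambda,k}\sfs_\lambda t^k.\]
We write $P_k,Q_k$ for the coefficients of $t^k$, so that $P_0=Q_0=\sH$. Pullback by the forgetful map is injective, so $P_k\le Q_k$. Restriction from $\symS_{n+1}$ to $\symS_n$ gives $\partial P/\partial\sfp_1=Q$.

A \emph{weighted rooted tree} is a rooted tree in which each vertex $v$ carries $n_v\ge0$ inputs and an integer weight $w(v)\ge0$. The weights are positive away from the root and satisfy
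\beq\label{eq:val}
w(v)\le n_v+\#\{\text{children of }v\}-2.
\eeq
By \cite[Proposition 5.12]{CKL1}, $H^{2k}(\Mbar_{0,n+1})$ is the permutation representation on such trees of total weight $k$ with inputs labeled by $1,\dots,n$. Let $Q^+$ be $\sfh_1$ plus the part of $Q$ coming from trees with positive weight at the root. It is a nonnegative combination of terms $\sfp_\mu t^k$ with $k<|\mu|$.

\begin{theorem}[{\cite[Theorem 1.3]{CKL2}}]\label{thm:rec}
We have $Q=\Exp(Q^+)$ and
\[Q^+=\sfh_1+\sum_{m\ge3}(t+\dots+t^{m-2})\,\sfh_m\circ Q^+,\]
\[(1+t)P=(1+t+t\sfh_1)Q-t\,\sfe_2\circ Q .\]
\end{theorem}

\subsection{Trees}
Let $\sT_N$ and $\sR_N$ be the Frobenius characteristics of the permutation representations on the trees and on the rooted trees with vertex set $\{1,\dots,N\}$. Their sums $\sT,\sR$ over $N\ge1$ satisfy the identities of P\'olya and Otter \cite[\S4.1]{BLL}:
\beq\label{eq:otter}
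\sR=\sfh_1\Exp(\sR),\qquad \sT=\sR-\sfe_2\circ\sR .
\eeq
Put $\widetilde P_k=\sT_{k+1}\circ\sH$ and $\widetilde Q_k=\sR_{k+1}\circ\sH$, with generating series $\widetilde P,\widetilde Q$ in $t$.

We treat two cases together. In the first, $(F,\fm,a)=(P,\fp,2)$ and $\cT_N$ is the set of unlabeled trees with $N$ vertices. In the second, $(F,\fm,a)=(Q,\fq,1)$ and $\cT_N$ consists of rooted trees. Cayley's formula gives
\[c_k:=\sum_{\Gamma\in\cT_{k+1}}\frac1{|\Aut\Gamma|}=\frac{(k+1)^{k-a}}{k!}.\]
For $G\subset\symS_N$, the plethysm of the cycle index of $G$ with $\sH$ is the $\mathrm{GL}(V)$-character of the $G$-invariants in $\Sym(V)^{\otimes N}=\Sym(V\otimes\CC^N)$. By the Cauchy formula, it equals $\sum_\lambda\dim\,(V^N_\lambda)^G\sfs_\lambda\le\sH^N$. Hence the coefficient of $\sfs_\lambda$ in $\widetilde F_k$ is
\[\widetilde\fm_{\lambda,k}=\sum_{\Gamma\in\cT_{k+1}}\dim\,(V_\lambda^{k+1})^{\Aut\Gamma}.\]

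\section{Multiplicities in a fixed degree}\label{s:fixed}

\subsection{Asymptotic formula}

\begin{proposition}\label{prop:approx}
We have $F_k\le5^k\sH^{k+1}$, and $Q_k^+\le5^k\sH^k$ for $k\ge1$. There is an absolute constant $C$ such that $|F_k-\widetilde F_k|\le C^k\sK\sH^k$.
\end{proposition}

\begin{proof}
Since $F_0=\widetilde F_0=\sH$, let $k\ge1$. The \emph{shape} of a weighted rooted tree is obtained by forgetting its inputs. At most $4^{N-1}\binom k{N-1}$ shapes have weight $k$ and $N$ vertices, so there are at most $5^k$ in all. We have $N\le k+1$, and $N\le k$ if the root has positive weight.

A shape with automorphism group $G$ contributes to $Q_k$ the character of the $G$-invariants in $\bigoplus\bigotimes_v\Sym^{n_v}V$, the sum being over all $(n_v)$ satisfying \eqref{eq:val}. This is at most $\sH^N$, which proves the first two bounds.

The shapes with $N=k+1$ are the rooted trees with weight $0$ at the root and $1$ elsewhere. For them, \eqref{eq:val} holds whenever all $n_v\ge3$, so the excluded tuples contribute at most $(k+1)\sK\sH^k$. Thus
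\[Q_k+E_k^-=\widetilde Q_k+E_k^+\quad\text{with}\quad 0\le E^\pm_k\le10^k\sK\sH^k .\]

By Theorem \ref{thm:rec},
\[P_k=Q_k-\sum_{i<j,\ i+j=k-1}Q_iQ_j-\sfe_2\circ Q_{(k-1)/2}+\big((1+\sfh_1)Q_{k-1}-P_{k-1}\big),\]
where the plethysm is omitted for even $k$. The last bracket is bounded by $5^k\sK\sH^k$. In the other terms, replacing each $Q_i$ by $\widetilde Q_i$ makes an error bounded by $C^k\sK\sH^k$. For the plethysm, this follows from $\sfe_2\circ(A+E)=\sfe_2\circ A+AE+\sfe_2\circ E$, together with $0\le\sfe_2\circ E\le E^2$ and $\sK\le\sH$. After the replacement these terms add up to $\widetilde P_k$, by \eqref{eq:otter}.
\end{proof}

For $\lambda$ with at most $N$ rows, put $l_i=\lambda_i+N-i$. Weyl's formula reads $\dim V_\lambda^N=\prod_{i<j}(l_i-l_j)/(j-i)$. We include a proof of the following standard estimate.

\begin{lemma}\label{lem:char}
The trace of $1\ne g\in\symS_N$ on $V^N_\lambda$ is $O_N\big(\dim V^N_\lambda/(l_1-l_N)\big)$.
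\end{lemma}

\begin{proof}
Let $z_1,\dots,z_s$ be the distinct eigenvalues of $g$, with multiplicities $N_1,\dots,N_s$. Then $s\ge2$. Passing to the limit in the bialternant formula, the trace is a constant depending on $g$ times $\det(l_i^{\,p}z_b^{l_i})$, with columns indexed by the pairs $(b,p)$, $0\le p<N_b$. Laplace expansion writes this as a sum over the divisions of $\{1,\dots,N\}$ into blocks of sizes $N_b$. Each term has absolute value $\prod(l_i-l_j)$, over the pairs $i<j$ in a common block. Some pair in different blocks has $l_i-l_j\ge(l_1-l_N)/2$: take $(1,N)$ if these are separated, and otherwise $(1,j)$ or $(j,N)$ for any $j$ outside their block. Now compare with Weyl's formula.
\end{proof}

\begin{theorem}\label{thm:asymp}
For $\lambda\vdash n$ with at most $k+1$ rows,
\[\frac{\fm_{\lambda,k}-\widetilde\fm_{\lambda,k}}{\dim V^{k+1}_\lambda}=O_k\Big(\frac1n\Big),\qquad \frac{\widetilde\fm_{\lambda,k}}{\dim V_\lambda^{k+1}}=c_k+O_k\Big(\frac1{1+\lambda_1-\lambda_{k+1}}\Big).\]
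If $\lambda_{k+1}\ge3$, then $\fm_{\lambda,k}=\widetilde\fm_{\lambda,k}$.
\end{theorem}

\begin{proof}
We may assume $k\ge1$. By Pieri's rule, the coefficient of $\sfs_\lambda$ in $\sK\sH^k$ is $\sum\dim V^k_\mu$, over the $\mu$ with at most $k$ rows such that $\lambda/\mu$ is a horizontal strip of size at most $2$. The sum is empty if $\lambda_{k+1}\ge3$. Otherwise $l_1-l_{k+1}$ has order $n$, and by Weyl's formula each of the $O_k(1)$ terms is
\[O_k\Big(\prod_{i<j\le k}(l_i-l_j)\Big)=O_k\big(n^{-1}\dim V_\lambda^{k+1}\big).\]
Proposition \ref{prop:approx} gives the first and last assertions. The second follows by averaging Lemma \ref{lem:char} over each $\Aut\Gamma$.
\end{proof}

\subsection{Log-concavity at a fixed degree}
Fix $k\ge1$. A partition which fails at $k$ has $\fm_{\lambda,k-1}\neq0$, so it has at most $k$ rows. For any $\lambda$ with at most $k$ rows, put
\[\vartheta(\lambda)=\frac{\widetilde\fm_{\lambda,k-1}}{\dim V_\lambda^k}\le|\cT_k|.\]
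Put also
\[\beta_k=\frac{k^k}{k!},\qquad \kappa_k=\Big(1+\frac1{k(k+2)}\Big)^{k+1-a},\qquad B_k=\kappa_kk^{1-a}\beta_k .\]

\begin{proposition}\label{prop:ratio}
Let $\lambda$ run through a sequence of partitions with at most $k$ rows and $|\lambda|\to\infty$, and let $X=\fm_{\lambda,k-1}\fm_{\lambda,k+1}/\fm_{\lambda,k}^2$.
\begin{enumerate}
\item If $\lambda_1-\lambda_k\to\infty$, then $\limsup X\le1/\kappa_k<1$.
\item If $\lambda_1-\lambda_k$ is bounded, then $X=\vartheta(\lambda)/B_k+o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Theorem \ref{thm:asymp} gives $\fm_{\lambda,j}\sim c_j\dim V_\lambda^{j+1}$ for $j=k,k+1$, and $\fm_{\lambda,k-1}=(\vartheta(\lambda)+o(1))\dim V_\lambda^k$. By the hook-content formula,
\[\frac{(\dim V^{k+1}_\lambda)^2}{\dim V^k_\lambda\,\dim V^{k+2}_\lambda}=\prod_{i=1}^k\Big(\frac{k+2-i}{k+1-i}\cdot\frac{\lambda_i+k+1-i}{\lambda_i+k+2-i}\Big).\]
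Each factor is at least $1$, and the first tends to $(k+1)/k$. In case (1) we have $k\ge2$ and $\vartheta(\lambda)\to c_{k-1}$. In case (2) all $k$ rows tend to infinity, so the product tends to $k+1$. Both claims now follow from the identities $(k+1)c_k^2/c_{k+1}=\kappa_kkc_{k-1}=B_k$.
\end{proof}

\begin{lemma}\label{lem:threshold}
We have $|\cT_k|>B_k$ for $k\ge\ell_0$. For $k<\ell_0$ we have $|\cT_k|<B_k$, unless $k=1$ and $F=P$.
\end{lemma}

\begin{proof}
Let $T_k$ and $R_k$ count the unlabeled trees and rooted trees with $k$ vertices, so that $R_k\le kT_k$. We must compare $kT_k/\beta_k$ and $R_k/\beta_k$ with $\kappa_k$. The tabulated values \cite{OEIS} satisfy $kT_k\le\beta_k$ for $k\le40$, and give, to three decimals,
\[\begin{array}{c|ccccc}k&40&41&42&43&44\\\hline kT_k/\beta_k&0.983&1.042&1.105&1.173&1.245\\ R_k/\beta_k&0.790&0.838&0.889&0.944&1.003\end{array}\]
\[\begin{array}{c|cccccc}k&45&46&47&48&49&50\\\hline R_k/\beta_k&1.067&1.135&1.207&1.285&1.369&1.459\end{array}\]
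Now $\kappa_k>1$ outside the excluded case, $\kappa_k<1.03$ for $k\ge41$, and $\kappa_{44}>1.02$. So it remains to show that $R_k/\beta_k>1.04$ for $k>50$.

The series $R(z)=\sum R_kz^k$ satisfies $R=ze^{R+S}$, where $S(z)=\sum_{j\ge2}R(z^j)/j$. By Lagrange inversion,
\[R_k=\sum_{i\ge0}R_{k,i},\qquad R_{k,i}=\sum_{N\ge1}\frac{N^{N-1+i}}{N!}\,[z^{k-N}]\frac{S^i}{i!}.\]
For $i\ge2$ we have $(1+1/N)^{N-1+i}>e$, and hence $R_{k+1,i}\ge eR_{k,i}$. Since $2\le\beta_{k+1}/\beta_k\le e$, the quotient $\sum_{i\ge2}R_{k,i}/\beta_k$ is nondecreasing in $k$, and $R_{k,1}\le\beta_kS(1/2)$. Comparison with plane trees gives $R(z)\le2z$ on $[0,1/4]$, so $S(1/2)\le2\log2-1<0.39$. Finally $R_{k,0}=\beta_k/k$. Thus $R_k/\beta_k\ge1.458-0.02-0.39>1.04$ for $k\ge50$.
\end{proof}

\begin{theorem}\label{thm:fixed}\leavevmode
\begin{enumerate}
\item For each $k$, the difference $\lambda_1-\lambda_k$ is bounded on the partitions which fail at $k$.
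\item If $k<\ell_0$, only finitely many partitions fail at $k$.
\item If $k\ge\ell_0$, then $(m^k)$ fails at $k$ for all large even $m$.
\item For all large $n$, some partition of $n$ fails at $k=10^6$.
\end{enumerate}
\end{theorem}

\begin{proof}
For even $m$, the module $V^k_{(m^k)}=\det^m$ is trivial on $\symS_k$, so $\vartheta((m^k))=|\cT_k|$. Hence (1)--(3) follow from Proposition \ref{prop:ratio} and Lemma \ref{lem:threshold}, except when $k=1$ and $F=P$. In that case only $\lambda=(n)$ could fail, and it does not by \cite[Corollary 6.10]{CKL2}.

For (4), write $n=km+s$ with $m$ even and $0\le s<2k$, and take $\lambda=(m+s,m^{k-1})$. Then $V^k_\lambda\cong\Sym^s\CC^k$ as an $\symS_k$-module. Thus $\vartheta(\lambda)$ is the average, over $g\in\symS_k$, of the number of labeled (rooted) trees fixed by $g$ times the proportion of monomials of degree $s$ fixed by $g$.

Keep only the $k!/(8(k-4)!)$ double transpositions. Each fixes at least $(k-4)^{k-2-a}$ trees: choose a (rooted) tree on its fixed points, and attach each transposed pair as two leaves at one vertex. It also fixes the monomials which omit the four moved variables, and their proportion is $\prod_{i=1}^4\frac{k-i}{s+k-i}\ge4^{-4}$. Since $\kappa_k<2$,
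\[\frac{\vartheta(\lambda)}{B_k}\ge\frac{(k-4)^{2-a}\beta_{k-4}}{4096\,k^{1-a}\beta_k}\ge\frac{k-4}{4096\,e^4}>4 .\]
Apply Proposition \ref{prop:ratio}(2).
\end{proof}

\section{Singularities of the generating series}\label{s:sing}

Fix $L$ and evaluate symmetric functions at $x\in\CC^L$ with $\|x\|:=\max|x_i|<1$. Operations such as $x^j$ and $|x|$ are taken coordinatewise. We estimate $F_j(x)$ for large $j$.

\subsection{The implicit equation}
Let $u(x,t)=Q^+-\sfh_1$. By Proposition \ref{prop:approx},
\beq\label{eq:small}
|u(x^j,t^j)|\le10|t|^j\sH(|x|)\quad\text{if}\quad|t|^j\sH(|x|)\le\tfrac1{10}.
\eeq
For $0\ne r\in[0,1)^L$, let $\rho(r)>0$ be the radius of convergence of $u(r,t)$ in $t$, and put $\psi=-\log\rho$.

Regard $y_j=Q^+(x^j,t^j)$ for $j\ge2$ as known, and put $y_1=\sfp_1+u$, where $u$ is now an independent variable. Define $E(z)=\sum_mZ_mz^m=\exp\sum_{j\ge1}y_jz^j/j$ and
\[\Phi(u,t,x)=\sum_{m\ge3}(t+\dots+t^{m-2})Z_m=\frac{t^2E(1)-E(t)}{t(1-t)}+\frac{1+t}t+y_1 .\]
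This power series has nonnegative coefficients. Theorem \ref{thm:rec} says that $u=\Phi$ and $Q=E(1)$. Write $Q^{[2]}=Q(x^2,t^2)$. As $\partial_uZ_m=Z_{m-1}$, along the solution we have
\begin{gather}
\Phi_u=t(Q-1-y_1)+t\Phi=t(Q-1-\sfp_1),\label{eq:Phiu}\\
2(1+t)\,tP=(1+t+t\sfp_1)^2+t^2Q^{[2]}-(1-\Phi_u)^2.\label{eq:P}
\end{gather}
At $t=-1$, the equation $u=\Phi$ reads $E(-1)=Q-2\sfp_1$, and $E(1)E(-1)=Q^{[2]}$. So the right side of \eqref{eq:P} vanishes there for any solution $u$, and division by $1+t$ creates no pole.

The next lemma is the usual square-root schema \cite[\S VII.4]{FS}, stated for a convergent sequence of equations.

\begin{lemma}\label{lem:sqrt}
Let $\Phi_\nu(u,\tau,w)$ be holomorphic for $u\in\CC$, $|\tau|<1+\delta$, $\|w\|<\delta$, vanish for $\tau=0$, and converge locally uniformly to $\Phi_\infty$. Let $u_\nu(\tau,w)$ be the power series solution of $u=\Phi_\nu$. Suppose that $u_\infty(\tau,0)$ converges absolutely for $|\tau|\le1$, and that along it
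\[\partial_u\Phi_\infty\ne1\ \text{ for }\tau\ne1,\qquad \partial_u\Phi_\infty=1,\ \ \partial_\tau\Phi_\infty\,\partial_u^2\Phi_\infty\ne0\ \text{ for }\tau=1 .\]
Then, after decreasing $\delta$, the following holds for large $\nu$ and $w$ in a fixed neighborhood of $0$. There is $\tau_\nu(w)$ with $|\tau_\nu(w)-1|<\delta/2$ such that $u_\nu$ is holomorphic and uniformly bounded on $\{|\tau|<1+\delta\}\setminus\tau_\nu(w)[1,\infty)$, and
\[u_\nu=U_\nu(\zeta,w),\qquad\zeta=\sqrt{1-\tau/\tau_\nu(w)},\qquad\text{for }|\tau-1|<\delta.\]
The functions $\tau_\nu,U_\nu$ are holomorphic and converge uniformly on fixed neighborhoods of the origin, and $\partial_\zeta U_\infty(0,0)\ne0$.
\end{lemma}

\begin{proof}
Near $(u_\infty(1,0),1,0)$, solve the equation as $\tau=f_\nu(u,w)$. The function $f_\infty(\cdot,0)$ has a nondegenerate critical point, so $f_\nu(\cdot,w)$ has a unique critical point $u^*_\nu(w)$ nearby. Let $\tau_\nu(w)$ be the critical value. Then $1-f_\nu/\tau_\nu=\zeta^2$, where $\zeta$ is $u-u^*_\nu$ times a unit, and inversion gives $U_\nu$. Each step is compatible with uniform convergence. We choose the sign of $\zeta$ so that $U_\infty(\sqrt{1-\tau},0)=u_\infty(\tau,0)$.

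On the rest of the closed disc, $u_\infty(\tau,0)$ is a simple root. By Rouch\'e's theorem and compactness, $u=\Phi_\nu$ has a unique nearby root for large $\nu$ and $(\tau,w)$ in a fixed neighborhood of that set. By uniqueness, it agrees with $u_\nu$ near $\tau=0$ and with $U_\nu$ on the overlap.
\end{proof}

\subsection{Uniform estimates}
Let $r=r^{(\nu)}\in[0,1)^L$ be a sequence converging to $r^\infty\ne0$. We allow $\|r^\infty\|=1$, and usually omit $\nu$. Constants may depend on the sequence, but not on $\nu$. Introduce coordinates $w$ by
\[x_i=r_i+(1-r_i)w_i .\]

\begin{proposition}\label{prop:sing}
There is $\varepsilon_0>0$ such that the following hold for large $\nu$ and $j\ge1$.
\begin{enumerate}
\item Uniformly for $\|w\|<\varepsilon_0$,
\[\rho(r)^{j+1}F_j(x)=j^{-a-1/2}e^{j\Psi(w)}\big(A_0(w)+A_1(w)/j+O(j^{-2})\big).\]
The functions $\Psi,A_0,A_1$ are holomorphic and converge uniformly as $\nu\to\infty$, with $\lim A_0(0)\ne0$. For $x\ge0$ we have $\Psi(w)=\psi(x)-\psi(r)$.
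\item Put $g_i=\partial_i\Psi(0)$ and $g_{ij}=\partial_i\partial_j\Psi(0)$. Each $g_i$ has a positive limit, and the real quadratic form
\[q(\xi)=\sum_i g_i(1-r_i)\xi_i^2+\sum_{i,j}g_{ij}\sqrt{r_ir_j}\,\xi_i\xi_j\]
has a positive definite limit.
\item For each $\varepsilon>0$ there are $c,C>0$ such that, for large $\nu$,
\[\rho(r)^{j+1}|F_j(x)|\le C(1+\|w\|^2)^{-cj}\quad\text{if }|x|=r\text{ and }\|w\|\ge\varepsilon.\]
\end{enumerate}
If $\|r^\infty\|=1$, then $e\rho(r)\sH(r)\to1$ and $g_i\to1$. In that case all the assertions also hold for $\widetilde F$, with $\rho$ defined by $t\widetilde Q$ in place of $u$.
\end{proposition}

\begin{proof}
We first verify the hypotheses of Lemma \ref{lem:sqrt} after a scaling $t=t_0\tau$, and prove (2) and (3). Once the lemma applies, Pringsheim's theorem gives $t_0\tau_\nu(w)=\rho(x)$ for $x\ge0$, and we set $\Psi(w)=\log(\tau_\nu(0)/\tau_\nu(w))$.

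\smallskip\noindent\emph{Case I: $\|r^\infty\|<1$.} Put $s=r^\infty$ and $t_0=\rho(s)$. For $x=s$ and $0<t<t_0$, the equation gives $u\ge tu^3/6$ and $u\ge\sum_{m\ge3}t^{m-2}s_i^m$. Hence $t_0$ and $u(s,t_0)$ are finite, and
\beq\label{eq:rho}\rho(s)\|s\|<1.\eeq
Let $M=\max(1,t_0)$ and choose $\kappa>1$ with $\kappa^4M\|s\|<1$. On a small neighborhood $\Omega$ of the polydisc $\{|x|\le s,\ |t|\le t_0\}$, we have $|t|\le\kappa t_0$ and, by Minkowski's inequality, $|\sfp_i(x)|\le\kappa^i\sfp_i(s)$ for all $i$. Thus $|\sfp_i(x^j)|\le(\kappa^j\|s\|^{j-1})^i\sfp_i(s)$. Since $Q^+$ is a nonnegative combination of terms $\sfp_\mu t^k$ with $k<|\mu|$, we obtain
\[\max(1,|t|)^j|y_j|\le M(\kappa^4M\|s\|)^{j-1}Q^+(s,t_0)\qquad(j\ge2).\]
So the series $\Phi$, $E(1)$ and $Q^{[2]}$ converge on $\CC\times\Omega$.

For $x=s$ and $0<t<t_0$, the identity $(1-\Phi_u)u_t=\Phi_t$ shows that $\Phi_u<1$. By Pringsheim's theorem and the implicit function theorem, $\Phi_u=1$ at $t=t_0$. Also $\Phi_t,\Phi_{uu}>0$ there. The series \eqref{eq:Phiu} has nonnegative coefficients and contains $tx_i^2$, $tx_i^3$ and $t^2x_i^3$. Hence, for $|x|=s$ and $|t|\le t_0$, it equals $1$ only at $(s,t_0)$. Therefore Lemma \ref{lem:sqrt} applies.

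If $|x|=s$ and $x\ne s$, the implicit function theorem extends $u$, and hence $tF$, to a neighborhood of $\{x\}\times\{|t|\le t_0\}$. As $\rho(r)\to t_0$ and $w$ stays bounded, compactness and Cauchy's inequality give (3).

For (2), note that $\Phi=u$ and $\Phi_u=1$ along the branch points. Differentiation gives $\partial_i\psi(s)=\Phi_{x_i}/(t\Phi_t)$, which is positive because $\Phi$ contains $tu^2x_i$. Put $v_i=(1-s_i)\xi_i/\sqrt{s_i}$ if $s_i>0$, and $v_i=0$ otherwise. In the limit,
\[q(\xi)=\sum_{s_i=0}g_i\xi_i^2+\psi'',\]
where primes denote derivatives at $h=0$ along the curve $x_i=s_ie^{hv_i}$. Along this curve, write $1=\Phi/u=\sum_\alpha e^{f_\alpha(h)}$ as a sum of its nonzero monomial terms. Differentiating twice and using $\partial_u(\Phi/u)=0$, we get
\[(t\Phi_t/u)\,\psi''=\sum_\alpha e^{f_\alpha}(f_\alpha')^2.\]
Since $\Phi$ contains $tu^3$, $tu^4$ and $tu^2x_i$, the right side vanishes only if $v=0$. This proves (2).

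\smallskip\noindent\emph{Case II: $\|r^\infty\|=1$.} Put $t_0=1/(e\sH(r))$, which tends to $0$. Suppose that $u$ is bounded, $\sH(|x|)=O(\sH(r))$ and $t=O(\sH(r)^{-3/4})$. Then \eqref{eq:small} gives $\sum_{j\ge2}|y_j-\sfp_j|=o(1)$. Hence $E(1)=\sH(x)e^u(1+o(1))$, $E(t)=1+ty_1+O(t^2)$, $t^2Q^{[2]}=o(1)$, and
\beq\label{eq:cayley}
\Phi=t\sH(x)e^u(1+o(1))+o(1).
\eeq
For $\|w\|<1/2$ the limit is $\Phi_\infty=\tau e^{u-1}\prod_i(1-w_i)^{-1}$. At $w=0$, its solution is $\sum_NN^{N-1}(\tau/e)^N/N!$, which on the closed unit disc equals $1$ exactly at $\tau=1$. As $\partial_u\Phi_\infty=u$ along it, Lemma \ref{lem:sqrt} applies, with $\tau_\infty(w)=\prod(1-w_i)$. So $\rho(r)\sim t_0$, $g_i\to1$ and $q(\xi)\to\sum\xi_i^2$.

For (3), let $|x|=r$ and put $\Lambda=\sH(r)/|\sH(x)|=\prod|1-w_i|$. Since $\operatorname{Re}w_i\le0$,
\[(1+\|w\|^2)^{1/2}\le\Lambda\le2^L\sH(r).\]
Thus \eqref{eq:cayley} applies on the disc $|t|\le\rho(r)\Lambda^{1/4}$. There, for $|u|\le1$ and $\|w\|\ge\varepsilon$, it gives $|\Phi|\le(1+\varepsilon^2)^{-3/8}+o(1)<1$. By Rouch\'e's theorem, the solution $u$ is holomorphic and bounded on this disc. So is $tF$, by \eqref{eq:Phiu} and \eqref{eq:P}. Cauchy's inequality gives (3).

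\smallskip\noindent\emph{Proof of (1).} In both cases, $tF$ is uniformly bounded on a slit disc as in Lemma \ref{lem:sqrt}. Near the branch point it is a holomorphic function of $(\zeta,w)$ which converges with $\nu$. Since $\partial_u(tE(1))=tE(1)$ has a nonzero limit, so does the coefficient of $\zeta$ in $tQ$.

The function $1-\Phi_u$ vanishes at $\zeta=0$. So \eqref{eq:P} gives $tP=N_0+\zeta^3N_1$, with $N_0,N_1$ holomorphic in $(\tau,w)$. Apply this with one more variable and $r_{L+1}=0$. At $x_{L+1}=0$ we have $\partial P/\partial x_{L+1}=Q$, so the coefficient of $\zeta$ in $tQ$ is $\frac32N_1\,\partial(\zeta^2)/\partial x_{L+1}$. Hence $N_1$ has a nonzero limit at the branch point.

Thus the first odd power of $\zeta$ in $tF$ is $\zeta^{2a-1}$. Expand with remainder $O(|\zeta|^{2a+3})$ and take the coefficient of $\tau^{j+1}$. The transfer theorem \cite[Theorem VI.3]{FS} says that a function which is holomorphic and bounded by $|1-z|^\alpha$ on $\{|z|<1+\delta\}\setminus[1,\infty)$ has coefficients $O_{\alpha,\delta}(j^{-\alpha-1})$. This gives (1).

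\smallskip Finally, by \eqref{eq:otter}, $\tilde u=t\widetilde Q$ satisfies
\beq\label{eq:model}
\tilde u=t\sH\exp\Big(\tilde u+\sum_{j\ge2}\frac{\tilde u(x^j,t^j)}j\Big),\qquad 2t\widetilde P=1+\tilde u(x^2,t^2)-(1-\tilde u)^2 .
\eeq
It obeys \eqref{eq:small}, since $\sR_N\circ\sH\le4^N\sH^N$. So its equation obeys \eqref{eq:cayley}, and Case II applies. We have $\tilde u=1$ at the branch point, so $t\widetilde P$ has no term linear in $\zeta$. The series $t\widetilde F$ and $tF$ have the same limit, namely $u_\infty$ or $u_\infty-u_\infty^2/2$, so again $\lim A_0(0)\ne0$.
\end{proof}

\section{Log-concavity for a bounded number of rows}\label{s:saddle}

\subsection{The saddle point}
Let $\lambda\vdash n$ have at most $L$ rows, and put $l_i=\lambda_i+L-i$. For $r\in(0,1)^L$ and $k\ge1$, put
\[d_i=\frac{r_i}{1-r_i},\quad\sigma_i=\sqrt{kd_i(1+d_i)},\quad\eta_i=\frac{r_i}{\sigma_i}=(1-r_i)\sqrt{\frac{r_i}k},\]
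and let $l_i^0=kr_i\partial_i\psi(r)=kd_ig_i$.

\begin{definition}
A sequence of triples $(\lambda,k,r)$ with $n\ge k\to\infty$ and $r\to r^\infty\ne0$ is \emph{balanced} if
\begin{enumerate}
\item[(i)] $l_i^0\asymp l_i+1$ and $l_i^0=l_i+O(\sigma_i)$ for all $i$;
\item[(ii)] for all $i,j$, either $r_i=r_j$ throughout, or $|r_i-r_j|/(\eta_i+\eta_j)\to\infty$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:saddle}
Along a balanced sequence, we eventually have $\fm_{\lambda,k}^2>\fm_{\lambda,k-1}\fm_{\lambda,k+1}>0$, and
\[\log\fm_{\lambda,k}=k\psi(r)-\sum_il_i\log r_i+O(\log n).\]
If $\|r^\infty\|=1$, the same holds for $\widetilde\fm$, with $\psi$ defined by $\tilde u$.
\end{proposition}

\begin{proof}
We use only Proposition \ref{prop:sing}, and we may pass to subsequences freely. So assume that each $l_i$ is constant (call $i$ \emph{short}) or tends to infinity (call $i$ \emph{long}). For short $i$ we have $r_i\asymp\eta_i\asymp1/k$, so these $r_i$ coincide by (ii). For long $i$, both $kr_i$ and $\sigma_i$ tend to infinity.

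Put $x_i=r_ie^{\ii\theta_i}$ with $|\theta_i|\le\pi$. For short $i$, put $z_i=e^{\ii\theta_i}$. For long $i$, put $\xi_i=\sigma_i\theta_i$ and $b_i=(l_i-l_i^0)/\sigma_i$. We may assume that $b\to b^\infty$, and that $l_i^0\to\kappa>0$ for short $i$.

\smallskip\noindent\emph{Step 1: removing the cancellation.} With $\Delta(x)=\prod_{i<j}(x_i-x_j)$, the multiplicity $\fm_{\lambda,j}$ is the coefficient of $x^l$ in $\Delta(x)F_j(x)$. Let $W$ be the group of permutations of the long indices which preserve $r$. Let $\Delta_W(\xi)=\prod(\xi_i-\xi_j)$, over the long $i<j$ with $r_i=r_j$. We have $\Delta_W(b)\ne0$, since the $l_i$ are distinct. Put
\[\mathcal K(b,\xi)=\frac1{|W|\Delta_W(b)}\sum_{\varpi\in W}\operatorname{sgn}(\varpi)e^{-\ii\langle b,\varpi\xi\rangle}.\]
Up to a constant, this is a product of determinants of divided differences of exponentials. So it extends continuously to all real $b$, and it is $O((1+\|\xi\|)^{L^2})$.

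Let $\Delta_0$ be the product over $i<j$ of the following factors: $r_i-r_j$ if $r_i\ne r_j$; $\ii\eta_i$ if $i,j$ are long and $r_i=r_j$; and $r_i$ if $i,j$ are short. Since $x_i-r_i=O(\eta_i(1+\|\xi\|))$, condition (ii) shows that $\Delta(x)/\Delta_0$ is $O((1+\|\xi\|)^{L^2})$ and tends pointwise to $\Delta_W(\xi)\Delta(z)$.

As $\Delta F_j$ is antisymmetric, Cauchy's formula can be antisymmetrized over $W$. This gives
\beq\label{eq:integral}
\fm_{\lambda,j}=\mathcal N r^{-l}\int\mathcal J\,F_j(x)\,e^{-\ii\sum_{\rm long}l_i^0\theta_i}\,d\xi\prod_{\rm short}d\theta_i,
\eeq
where
\[\mathcal J=\frac{\Delta(x)}{\Delta_0}\,\mathcal K(b,\xi)\prod_{\rm short}z_i^{-l_i},\qquad\mathcal N=\frac{\Delta_0\Delta_W(b)}{(2\pi)^L\prod_{\rm long}\sigma_i}.\]
By (i), all $r_i$ and $1-r_i$ are at least $c/n$, and $\rho(r)\asymp1/\sH(r)$. So $\log|\mathcal N|$ and $\psi(r)$ are $O(\log n)$.

\smallskip\noindent\emph{Step 2: domination.} Here $w_i=d_i(e^{\ii\theta_i}-1)$, so $\sqrt k\,\|w\|=O(1+\|\xi\|)$. We claim that, for a small fixed $\varepsilon$,
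\beq\label{eq:dom}
k\operatorname{Re}\Psi(w)\le-c\|\xi\|^2\quad\text{if }\|w\|<\varepsilon .
\eeq
Write $w_i=-\alpha_i+\ii\sqrt{r_i}\,v_i$ with $\alpha_i,v_i$ real. Then $\alpha_i':=\alpha_i-\frac12(1-r_i)v_i^2\ge0$, because $\sin^2\theta\le2(1-\cos\theta)$. With $Y=\sum(\alpha_i+v_i^2)$, Taylor's formula and Proposition \ref{prop:sing}(2) give
\[\operatorname{Re}\Psi(w)=-\tfrac12q(v)-\sum g_i\alpha_i'+O(\varepsilon Y)\le-cY.\]
Also $3\alpha_i+v_i^2\ge2\alpha_i+|w_i|^2=2\sigma_i^2(1-\cos\theta_i)/k$, which proves \eqref{eq:dom}.

Everywhere on the torus, $|\xi_i|\le\sqrt k(1+d_i)|\theta_i|\le\pi\sqrt k(1+|w_i|)$. So Proposition \ref{prop:sing}(3) shows that, for $|j-k|\le1$, the region $\|w\|\ge\varepsilon$ contributes $O(\rho(r)^{-j-1}e^{-ck})$ to the integral in \eqref{eq:integral}. For $j=k+h$ with $h\in\{-1,0,1\}$, it follows that
\beq\label{eq:G}
\fm_{\lambda,j}=\mathcal N r^{-l}\rho(r)^{-j-1}j^{-a-1/2}\big(G(h/\sqrt k)+O(k^{-2})\big),
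\eeq
where, for $s\in\CC$,
\[G(s)=\int_{\|w\|<\varepsilon}\mathcal J\Big(A_0+\frac{A_1}k\Big)e^{(k+s\sqrt k)\Psi(w)-\ii\sum_{\rm long}l_i^0\theta_i}\,d\xi\prod_{\rm short}d\theta_i .\]

\smallskip\noindent\emph{Step 3: the limit.} For long $i$ and fixed $\xi$, we have
\[w_i=\ii\sqrt{r_i/k}\;\xi_i-(1-r_i)\xi_i^2/(2k)+o(1/k).\]
For short $i$, we have $kg_iw_i=l_i^0(z_i-1)$. Let $q$ now denote the limiting form, restricted to the long variables, and put $\gamma_i=\lim g_i\sqrt{r_i}$. Then
\[k\Psi(w)-\ii\sum_{\rm long}l_i^0\theta_i\to-\frac{q(\xi)}2+\kappa\sum_{\rm short}(z_i-1),\qquad\sqrt k\,\Psi(w)\to\ii\langle\gamma,\xi\rangle .\]
Both $q$ and $\gamma$ are $W$-invariant, and $\gamma\ne0$ because $r^\infty\ne0$. By \eqref{eq:dom}, we may pass to the limit in $G(s)$, uniformly for $|s|\le1$. The limit is a product of two integrals.

The integral over the short variables is a positive multiple of the coefficient of a Schur function in $e^{\kappa\sfp_1}$, so it is nonzero. For the long variables, let $q^*$ be the form dual to $q$. Then
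\[\int\Delta_W(\xi)e^{-q(\xi)/2-\ii\langle b,\xi\rangle}d\xi=C\Delta_W(b)e^{-q^*(b)/2},\qquad C\ne0.\]
Indeed, the left side is $e^{-q^*(b)/2}$ times a nonzero $W$-antisymmetric polynomial of degree at most $\deg\Delta_W$. Since $\Delta_W(b-s\gamma)=\Delta_W(b)$, we get
\[\int\Delta_W(\xi)\mathcal K(b,\xi)e^{-q(\xi)/2+\ii s\langle\gamma,\xi\rangle}d\xi=Ce^{-q^*(b-s\gamma)/2},\]
first when $\Delta_W(b)\neq0$, and then for all $b$ by continuity.

Thus $G(s)$ tends to a nonzero multiple of $e^{-q^*(b^\infty-s\gamma)/2}$. As $G$ is holomorphic, $(\log G)''\to-q^*(\gamma)<0$ uniformly near $0$. Now \eqref{eq:G} shows that the three multiplicities are nonzero, gives the formula for $\log\fm_{\lambda,k}$, and yields
\[\frac{\fm_{\lambda,k-1}\fm_{\lambda,k+1}}{\fm_{\lambda,k}^2}=1-\frac{q^*(\gamma)+o(1)}k.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:large}
For every $L$ there is $k_0$ such that $\fm_{\lambda,k}^2>\fm_{\lambda,k-1}\fm_{\lambda,k+1}$ whenever $\lambda\vdash n$ has at most $L$ rows and $k_0\le k\le n/2$.
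\end{theorem}

\begin{proof}
Otherwise there is a sequence of exceptions with $k\to\infty$. It suffices to make a subsequence balanced. Consider
\[f(r)=k\psi(r)-\sum(l_i+1)\log r_i\qquad\text{on }(0,1)^L.\]
The function $\psi$ is nondecreasing in each variable. By Proposition \ref{prop:sing}, it is real analytic and tends to infinity as $\|r\|\to1$. By \eqref{eq:rho}, $\psi(r)\ge\log\|r\|$. Since $\sum(l_i+1)\ge2k$, we have both $f\ge k\psi$ and $f\ge-\frac12\sum\log r_i$. So $f$ attains its minimum at some $r$, where $l_i^0=l_i+1$. If $\|r\|<1/2$, comparison with the point $r/(2\|r\|)$ gives
\[\log\|r\|\le\psi(r)\le\psi(\tfrac12,\dots,\tfrac12)+2\log(2\|r\|).\]
Hence $\|r\|$ is bounded away from $0$, and we may assume $r\to r^\infty\ne0$. Then $kd_i\asymp l_i+1$, so each $kr_i$ is bounded away from $0$.

We may also assume that each ratio $|r_i-r_j|/(\eta_i+\eta_j)$ is bounded or tends to infinity. Write $i\sim j$ in the first case. If $i\sim j$, then
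\[\sqrt{kr_i}-\sqrt{kr_j}=O(1),\qquad r_i-r_j=O\big((2-r_i-r_j)/\sqrt k\big).\]
So $r_i\asymp r_j$, $1-r_i\asymp1-r_j$ and $\eta_i\asymp\eta_j$, and $\sim$ is an equivalence relation. Replace the $r_i$ in each class by one of them. This changes $d_i,\sigma_i,\eta_i$ by bounded factors and achieves (ii). In the old coordinates, the new point has $w_i=O(\sqrt{r_i/k})$. So the new $l_i^0$ is
\[k(d_i+w_i)\,\partial_i\Psi(w)=l_i+1+O\big(\sqrt{kr_i}+\sqrt k\,d_i\big)=l_i+O(\sigma_i),\]
and (i) still holds.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:B} and \ref{thm:C}(1)}\label{ss:proof}
Fix $\ell$, and suppose that $\lambda$ has $\ell$ rows and fails at $k$. Poincar\'e duality gives $\fm_{\lambda,k}=\fm_{\lambda,D-k}$, so we may assume $k\le D/2$. Then $k<k_0$ by Theorem \ref{thm:large}, and $k\ge\ell$ because $\fm_{\lambda,k-1}\ne0$. If $k>\ell$, then $\lambda_k=0$, and Theorem \ref{thm:fixed}(1) leaves finitely many $\lambda$. If $k=\ell$, it bounds $\lambda_1-\lambda_\ell$. This proves Theorem \ref{thm:C}(1). Together with Theorem \ref{thm:fixed}(2)--(4), it proves Theorem \ref{thm:B}.\qed

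\section{Failure in many consecutive degrees}\label{s:runs}

\begin{theorem}\label{thm:runs}
Let $\ell\to\infty$, and let $m\sim\ell\log\ell$ be even. For each fixed $j\ge1$,
\[\log\fm_{(m^\ell),\,\ell+j-1}=\ell+j\log\binom{m+\ell}\ell+(1+o(1))\frac{\ell}{2e^2(2\log\ell)^j}.\]
In particular, for each $J$, the partition $(m^\ell)$ fails at $k=\ell+1,\dots,\ell+J$ when $\ell$ is large.
\end{theorem}

\begin{proof}
Put $k=\ell+j-1$. Since $V^{k+1}_{(m^\ell)}\cong(V^{k+1}_{(m^j)})^*\otimes\det^m$ and $m$ is even, we have $\widetilde\fm_{(m^\ell),k}=\widetilde\fm_{(m^j),k}$. We estimate the latter using $\widetilde F$ in $L=j$ variables, at $r=(s,\dots,s)$.

As $s\to1$, Proposition \ref{prop:sing} gives $\rho\sim(1-s)^j/e$ and $s\,\partial_1\psi(r)\sim1/(1-s)$. Setting $\tilde u=1$ in \eqref{eq:model} and using \eqref{eq:small}, we find $\psi(r)=1-j\log(1-s)+\omega(s)$, where
\[\omega(s)=\sum_{i\ge2}\frac{\tilde u(r^i,\rho^i)}i=\frac{\rho^2\sH(r^2)}2+O\big(\rho^3\sH(r)\big)\sim\frac1{2e^2}\Big(\frac{1-s}2\Big)^j.\]
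By continuity, we can choose $s\to1$ with $ks\,\partial_1\psi(r)=m$. Then $1-s\sim1/\log\ell$, and $((m^j),k,r)$ is balanced. Put $\phi(s)=k-jk\log(1-s)-jm\log s$. Proposition \ref{prop:saddle} gives
\[\log\widetilde\fm_{(m^j),k}=\phi(s)+k\omega(s)+O(\log\ell).\]

The function $\psi$ is convex in $\log s$, because $\tilde u$ has nonnegative coefficients. Hence our critical point $s$ minimizes $\phi+k\omega$. The function $\phi$ is minimal at $s_0=m/(m+k)$, so
\[\phi(s_0)+k\omega(s)\le\phi(s)+k\omega(s)\le\phi(s_0)+k\omega(s_0).\]
We have $1-s_0\sim1/\log\ell$, and Stirling's formula gives $\phi(s_0)=\ell+j\log\binom{m+\ell}\ell+O(\log\ell)$. This proves the formula for $\widetilde\fm$.

By Pieri's rule and complementation in a $k\times m$ box, the coefficient of $\sfs_{(m^\ell)}$ in $\sK\sH^k$ is
\[\sum_{i=0}^2\dim V^k_{(m^{j-1},i)}\le3k^2\binom{m+k-1}m^{j-1}.\]
Since $\binom{m+\ell}\ell\ge(m/\ell)^\ell$ grows faster than any exponential in $\ell$, Proposition \ref{prop:approx} gives $\fm_{(m^\ell),k}\sim\widetilde\fm_{(m^\ell),k}$. This proves the formula. Its second difference at $j\ge2$ is asymptotic to $\ell/(2e^2(2\log\ell)^{j-1})$, which is positive.
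\end{proof}

\begin{thebibliography}{CKL3}
\bibitem[ACM]{ACM} P. Aluffi, S. Chen and M. Marcolli, \emph{Log concavity of the Grothendieck class of $\Mbar_{0,n}$}, arXiv:2402.02646.
\bibitem[BK]{BK} G. B\'erczi and Y.-H. Kiem, \emph{Real-rootedness of the Poincar\'e polynomials of $\Mbar_{0,n}$: an AI-assisted proof}, arXiv:2605.29151.
\bibitem[BLL]{BLL} F. Bergeron, G. Labelle and P. Leroux, \emph{Combinatorial species and tree-like structures}, Cambridge University Press, 1998.
\bibitem[BM]{BM} J. Bergstr\"om and S. Minabe, \emph{On the cohomology of moduli spaces of (weighted) stable rational curves}, arXiv:1111.6438.
\bibitem[Bia]{Bia} P. Biane, \emph{Estimation asymptotique des multiplicit\'es dans les puissances tensorielles d'un $\mathfrak g$-module}, C. R. Acad. Sci. Paris S\'er. I \textbf{316} (1993).
\bibitem[CK1]{CK1} J. Choi and Y.-H. Kiem, \emph{Asymptotic distribution of the Betti numbers of $\Mbar_{0,n}$}, arXiv:2601.08369.
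\bibitem[CK2]{CK2} J. Choi and Y.-H. Kiem, \emph{Cohomology of moduli spaces of pointed curves}, arXiv:2608.24052.
\bibitem[CKL1]{CKL1} J. Choi, Y.-H. Kiem and D. Lee, \emph{Representations on the cohomology of $\Mbar_{0,n}$}, arXiv:2203.05883.
\bibitem[CKL2]{CKL2} J. Choi, Y.-H. Kiem and D. Lee, \emph{Recursive algorithm and log-concavity of representations on the cohomology of $\Mbar_{0,n}$}, arXiv:2408.10728.
\bibitem[CKL3]{CKL3} J. Choi, Y.-H. Kiem and D. Lee, \emph{Characteristic polynomial of $\Mbar_{0,n}$ and log-concavity}, arXiv:2505.01087.
\bibitem[FP]{FP} C. Faber and R. Pandharipande, \emph{Tautological and non-tautological cohomology of the moduli space of curves}, arXiv:1101.5489.
\bibitem[FS]{FS} P. Flajolet and R. Sedgewick, \emph{Analytic combinatorics}, Cambridge University Press, 2009.
\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
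\bibitem[OEIS]{OEIS} \emph{The On-Line Encyclopedia of Integer Sequences}, A000055 and A000081.
\bibitem[Ott]{Ott} R. Otter, \emph{The number of trees}, Ann. of Math. \textbf{49} (1948), 583--599.
\bibitem[TZ]{TZ} T. Tate and S. Zelditch, \emph{Lattice path combinatorics and asymptotics of multiplicities of weights in tensor powers}, arXiv:math/0305251.
\end{thebibliography}

\end{document}
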